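\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newenvironment{pf}{{\bf Proof. }}{\hfill $\square$\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C \mathbb P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}

\begin{document}
\title[Compact elliptic CR-manifolds]{Compact elliptic CR-manifolds and second order ODE on compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact torsion-free elliptic CR-manifolds that are not locally equivalent to the quadric or, equivalently, all non-flat holomorphic second order ODE on compact complex threefolds. Neither a symmetry nor a K\"ahler metric is assumed. Up to a finite covering these manifolds are quotients of $\SL(2,\C)$ or of the complex group $\Sol$, with a left invariant structure from an explicit list. Consequently every compact torsion-free elliptic CR-manifold is locally homogeneous. If it has a point with non-linearizable isotropy, or infinitely many automorphisms, then it is locally the quadric.
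\end{abstract}

\maketitle

\section{Introduction}

Ezhov and Schmalz \cite{ES1,ES2} studied torsion-free elliptic CR-manifolds by viewing them as complex threefolds with a holomorphic second order ODE. They found that, in contrast to strictly pseudoconvex hypersurfaces, these manifolds can have non-linearizable isotropy without being quadrics. Their examples depend on arbitrary functions. The most symmetric of them is a quartic, an open part of which is a copy of $\SL(2,\C)$. All these results are local, and they leave open which germs can occur on a compact manifold.

Here we answer this question for all germs, symmetric or not. We show that a non-flat second order ODE on a compact connected complex threefold is everywhere locally equivalent to one of the equations
\begin{align}
y''&=-\frac{2y'\,(1-2\kappa\sqrt{y'}+y')}{x-y},\qquad \kappa\in\C\setminus\{0\},\label{m1}\\
y''&=(y-xy')^3,\label{m2}\\
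y''&=(y')^{3/2},\label{m3}
\end{align}
taken at a generic point. The threefold, or a double covering of it, is a quotient by a lattice of $\SL(2,\C)$ in the first two cases and of $\Sol=\C\ltimes\C^2$ in the third (Theorem \ref{main}). Thus compactness reduces an arbitrary function of three variables to one parameter. It also restores the linearization property which fails locally (Theorem \ref{auto}). Equation (\ref{m2}) is the quartic, which turns out to be the only non-flat shear invariant ODE with a compact form. We do not classify the flat manifolds. They include the compact quotients of domains in the flag manifold by discrete subgroups of $\PSL(3,\C)$.

The closest earlier results concern other holomorphic structures. Dumitrescu \cite{Dsurf}, building on work of Kobayashi and Ochiai \cite{KO}, proved that normal holomorphic projective connections on compact surfaces are flat. This settles our problem for projectivized tangent bundles. Holomorphic Riemannian metrics on compact threefolds were shown to be locally homogeneous in \cite{Dmet} and were uniformized by Dumitrescu and Zeghib \cite{DZ}. Theorem \ref{main} is the counterpart for ODE, where no holomorphic affine connection or volume form is available. Cartan geometries on compact K\"ahler manifolds were studied by means of rational curves in \cite{BM}, but all manifolds in our list are non-K\"ahler. The local classification of ODE by their symmetries goes back to Lie and Tresse \cite{Tr}. For left invariant structures on real Lie groups see \cite{FMV}.

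In Section \ref{secmod} we describe the left invariant ODE. Section \ref{sectools} contains two consequences of compactness, one for holomorphic forms and one for rational curves.

The proof is then divided according to the dimension of the algebra of local symmetries. If this dimension is small, a theorem of Gromov and Dumitrescu provides meromorphic functions, and hence compact curves or surfaces. We use them in Sections \ref{sec0}, \ref{sec1} and \ref{sec2} to exclude the dimensions $0$, $1$ and $2$. In Section \ref{sec3} we show that three symmetries are transitive at every point.

The classification and its consequences for automorphisms are stated in Section \ref{secmain}.

\section{Preliminaries}\label{secpre}

By an {\em ODE} on a connected complex threefold $M$ we mean a pair of holomorphic line subbundles $E_1,E_2\subset TM$ such that $D=E_1\oplus E_2$ is a contact distribution. In suitable local coordinates $E_1$ and $E_2$ are spanned by
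$$\partial_p \qquad\text{and}\qquad \mathcal D=\partial_x+p\,\partial_y+B(x,y,p)\,\partial_p,$$
which is the equation $y''=B(x,y,y')$. The $x,y$-plane is the local leaf space of $E_1$. Interchanging $E_1$ and $E_2$ gives the {\em dual} ODE. An ODE is {\em flat} if it is locally equivalent to $y''=0$.

A torsion-free elliptic CR-manifold is the same thing as a threefold with an ODE, once the two summands of its canonical splitting have been labelled \cite[Proposition 1]{ES2}. Labels exist on the manifold or on a double covering. The local CR-automorphisms that respect them are the local automorphisms of the ODE, and flat ODE correspond to the quadric.

Let $\theta:TM\to Q=TM/D$ be the projection. The bracket identifies $Q$ with $E_1\otimes E_2$, so the canonical bundle is $K_M=Q^{-2}$. A {\em symmetry} is a holomorphic vector field whose flow preserves $E_1$ and $E_2$. Since $D$ is contact, $\theta(X)\not\equiv0$ for every symmetry $X\neq0$.

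We use the following known facts.

\smallskip
{\bf (A)} (Tresse \cite{Tr}, Cartan \cite{Ca}.) An ODE has a canonical holomorphic Cartan connection $\omega$ with values in $\mathfrak{sl}(3,\C)$. It is modelled on the flag manifold $\mathbb F\subset\CP^2\times\CP^{2*}$, on which $E_1$ is tangent to the fibres of $\mathbb F\to\CP^2$. The expressions
\begin{align*}
I_1&=B_{pppp},\\
I_2&=\mathcal D^2B_{pp}-4\mathcal DB_{yp}-B_p\mathcal DB_{pp}+4B_pB_{yp}-3B_yB_{pp}+6B_{yy}
\end{align*}
define sections of $E_1^{-3}\otimes E_2^{-1}$ and $E_1^{-1}\otimes E_2^{-3}$. Duality interchanges them up to constant factors. The ODE is flat if and only if $I_1\equiv I_2\equiv0$. Otherwise its local symmetry algebras have dimension at most $3$.

\smallskip
{\bf (B)} (Cartan \cite{Ca}.) If $I_1\equiv0$, the ODE is the geodesic equation of a projective structure on the $x,y$-plane, and $\omega$ is the normal Cartan connection of that structure. Its curvature is the Liouville tensor
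$$L=(L_1\,dx+L_2\,dy)\otimes dx\wedge dy,$$
which vanishes identically only for flat ODE. Globally $L$ is a holomorphic section of $N^*\otimes\Lambda^2N^*$, where $N=TM/E_1$. We write its values as $L(\cdot\,;\cdot,\cdot)$.

\smallskip
{\bf (C)} (See \cite{Am,Gr}.) Germs of symmetries of an analytic Cartan geometry continue along all paths. Hence each local symmetry algebra is the algebra $\g$ of symmetries of the universal covering $\tilde M$. The group $\pi_1(M)$ acts on $\g$ by automorphisms, which we call the monodromy.

\smallskip
{\bf (D)} (Dumitrescu \cite{Dkill}, after Gromov \cite{Gr}.) If the generic orbits of $\g$ have codimension $r$, then $M$ carries $r$ functionally independent meromorphic functions that are annihilated by $\g$. This holds for all holomorphic Cartan geometries of algebraic type.

\smallskip
Notice that $I_1I_2$ is a holomorphic section of $Q^{-4}=K_M^2$. Where it does not vanish, the equations
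\begin{equation}\label{frame}
I_1(Z_1^3Z_2)=I_2(Z_1Z_2^3)=1,\qquad Z_1\in E_1,\quad Z_2\in E_2,
\end{equation}
have eight solutions. Each gives a local frame $Z_1,Z_2,[Z_1,Z_2]$ that commutes with all symmetries.

The next observation is essentially due to Lie.

\begin{lem}\label{lie}
Let $X,H$ span a two-dimensional algebra of symmetries of a non-flat ODE. Then $X$, $H$ and $E_i$ span $TM$ at a generic point, for $i=1$ and for $i=2$. If $[H,X]=0$, then $I_1I_2\not\equiv0$.
\end{lem}

\begin{pf}
By duality it is enough to consider $i=1$. We may assume that $[H,X]$ equals $0$ or $X$. Suppose that the projections of $X$ and $H$ to the $x,y$-plane are proportional. Near a generic point they can be brought to the form $\partial_y,\,x\partial_y$ or $\partial_y,\,-y\partial_y$. Then $B=b(x)$ or $B=b(x)p$, and the ODE is flat. This proves the first claim.

If $X$ and $H$ commute, their projections can now be brought to the form $\partial_x,\partial_y$. Then $B=B(p)$ and $I_2=B^2I_1$, so neither invariant vanishes identically.
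\end{pf}

\section{Left invariant ODE}\label{secmod}

Let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}(2,\C)$. Let $\Sol$ be the simply connected complex Lie group whose Lie algebra has a basis $\mathsf t,\mathsf x_+,\mathsf x_-$ with $[\mathsf t,\mathsf x_\pm]=\pm\mathsf x_\pm$ and $[\mathsf x_+,\mathsf x_-]=0$. The {\em models} are the following groups $G$, with $E_i$ spanned by the left invariant field $Z_i$:
$$\begin{array}{llll}
\text{(I)}& G=\SL(2,\C),& Z_1=\mathsf h,& Z_2=\mathsf e-\mathsf f+\kappa\mathsf h,\quad\kappa\neq0,\\
\text{(II)}& G=\SL(2,\C),& Z_1=\mathsf f,& Z_2=\mathsf e+\mathsf f,\\
\text{(III)}& G=\Sol,& Z_1=\mathsf t,& Z_2=\mathsf t+\mathsf x_++\mathsf x_-.
\end{array}$$
Both groups contain cocompact lattices. For $\Sol$ see \cite{Na}.

In case (I) write the elements of $G$ as $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. The functions $x=\alpha/\gamma$ and $y=\beta/\delta$ are annihilated by $Z_1$. Along $Z_2$ we have
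$$\dot x=\gamma^{-2},\qquad \dot y=\delta^{-2},\qquad p=\gamma^2/\delta^2,\qquad \dot p=2p\,(2\kappa-\delta/\gamma-\gamma/\delta).$$
Since $x-y=1/(\gamma\delta)$, this is equation (\ref{m1}), and $I_1\not\equiv0$ exactly if $\kappa\neq0$. Model (II) is the part $y\neq xp$ of the quartic (\ref{m2}), see \cite[Section 4]{ES2}. Here $I_1=0$ and $I_2=72(y-xp)$. Its dual is (I) with $\kappa=1$. In case (III) the realization
$$\mathsf t=2p\,\partial_p,\qquad \mathsf x_+=2p^{1/2}\partial_y,\qquad \mathsf x_-=2p^{-1/2}\partial_x$$
gives (\ref{m3}). So none of the models is flat.

\begin{prop}\label{par}
Let $M$ be compact with a non-flat ODE. If $E_1$ and $E_2$ are holomorphically trivial, then $M$ is the quotient $\Gamma\backslash G$ of a model by a cocompact lattice.
\end{prop}

\begin{pf}
Let $Z_i$ trivialize $E_i$. The structure functions of the frame $Z_1,Z_2,[Z_1,Z_2]$ are holomorphic, hence constant. As in \cite{Wa}, it follows that $M=\Gamma\backslash G$ with $G$ simply connected and $Z_i$ left invariant. The Lie algebra is unimodular and is generated by $Z_1,Z_2$. So it is the Heisenberg algebra, the algebra of $\Sol$, or $\mathfrak{sl}(2,\C)$.

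In the Heisenberg algebra all pairs of generators are equivalent, and they give $y''=0$.

For $\Sol$, the plane $D$ meets the ideal $\langle\mathsf x_+,\mathsf x_-\rangle$ in a line that is not invariant under $\mathsf t$. After an automorphism $D=\langle\mathsf t,\mathsf x_++\mathsf x_-\rangle$. By Lemma \ref{lie} neither $Z_i$ lies in the ideal. Rescaling the $Z_i$ and applying an automorphism $\mathsf t\mapsto\mathsf t+b(\mathsf x_++\mathsf x_-)$, $\mathsf x_\pm\mapsto a\mathsf x_\pm$, we obtain (III).

In $\mathfrak{sl}(2,\C)$ the plane $D$ is not a subalgebra, so the Killing form is non-degenerate on it. If $Z_1$ is a null vector, we can achieve $Z_1=\mathsf f$ and either $Z_2=\mathsf e+\mathsf f$ or $Z_2=\mathsf e$. The latter gives $y''=0$ by \cite[Section 4]{ES2}. If $Z_1$ is not null, we can achieve $Z_1=\mathsf h$ and $Z_2=\mathsf e-\mathsf f+\kappa\mathsf h$. For $\kappa=0$ we have $I_1=0$, and an automorphism interchanges the two lines, so the ODE is flat.
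\end{pf}

In particular, suppose that $M$ is compact and $I_1I_2$ has no zeros. Then Proposition \ref{par} applies to the finite covering defined by (\ref{frame}). Hence
\begin{equation}\label{nozero}
\text{$I_1I_2$ has no zeros}\ \Longrightarrow\ \text{$M$ is locally a model, and $\dim\g=3$.}
\end{equation}

\begin{prop}\label{sign}
Every local automorphism of a model takes $(Z_1,Z_2)$ to $\pm(Z_1,Z_2)$. The models are pairwise locally inequivalent, except that $\kappa$ and $-\kappa$ give the same ODE.
\end{prop}

\begin{pf}
By (A) the symmetries of a model are just the right invariant fields. A local equivalence therefore respects their centralizer, which consists of the left invariant fields. So it induces an isomorphism of Lie algebras taking $Z_i$ to a multiple $a_iZ_i'$. The values of the Killing form on $(Z_1,Z_1)$, $(Z_1,Z_2)$, $(Z_2,Z_2)$ are
$$8\,(1,\kappa,\kappa^2-1),\qquad 4\,(0,1,2),\qquad 2\,(1,1,1)$$
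in the three cases. Thus the type and $\kappa^2$ are preserved, and $a_1=a_2=\pm1$ for an automorphism. Conjugation by the matrix $\mathsf e-\mathsf f$ changes the sign of $\kappa$.
\end{pf}

\section{Holomorphic forms and rational curves}\label{sectools}

From now until the end of Section \ref{sec3}, $M$ is compact and the ODE is not flat. Passing to the dual ODE if necessary, we are in one of two situations:
\begin{itemize}
\item the {\em general case} $I_1I_2\not\equiv0$, where we put $M^\circ=\{I_1I_2\neq0\}$;
\item the {\em cubic case} $I_1\equiv0$, where we put $M^\circ=\{L\neq0\}$.
\end{itemize}

The first lemma is classical for projective manifolds. We include the proof because we need it without a K\"ahler assumption.

\begin{lem}\label{exact}
Let $W$ be a compact connected complex manifold of dimension $n$, and let $A\subset W$ be a proper analytic subset. A holomorphic $n$-form $\Omega$ on $W$ that is exact on $W\setminus A$ is zero.
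\end{lem}

\begin{pf}
The class of $\Omega$ comes from $H^n(W,W\setminus A;\C)\cong H_n(A;\C)$. So its Poincar\'e dual is represented by an $n$-cycle $\sigma$ in $A$, and
$$\int_W\Omega\wedge\bar\Omega=\pm\int_\sigma\bar\Omega.$$
We take $\sigma$ in a semianalytic triangulation compatible with a stratification of $A$ by complex submanifolds (see \cite{BH} for integration over such chains). Each open simplex of $\sigma$ lies in a complex submanifold of dimension less than $n$, and $\bar\Omega$ restricts to zero there. Hence the integral vanishes and $\Omega=0$.
\end{pf}

We will apply this to forms that involve a root of a meromorphic section. We then take for $W$ a desingularization of a component of the branched covering on which the root is single-valued. Observe that a meromorphic form on $W$ with holomorphic square is holomorphic.

The second lemma uses the development of rational curves, as in \cite{BM}.

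\begin{lem}\label{rat}
If a rational curve meets $M^\circ$, then we are in the cubic case and the curve is a leaf of $E_1$.
\end{lem}

\begin{pf}
Let $\phi:\CP^1\to M$ be non-constant. The Cartan connection induces a holomorphic, hence flat, connection on a $\PSL(3,\C)$-bundle over $\CP^1$. Therefore $\phi$ has a holomorphic development $\psi:\CP^1\to\mathbb F$. It comes with an isomorphism $\phi^*TM\cong\psi^*T\mathbb F$ that respects $E_1,E_2$ and takes $d\phi$ to $d\psi$.

On $\mathbb F$ the bundle $Q=\mathcal O(1,1)$ is ample. So $\phi^*Q^{-4}$ has negative degree, and $I_1I_2$ vanishes along the curve. This excludes the general case.

In the cubic case let $\psi_1:\CP^1\to\CP^2$ be the first component of $\psi$. Then $\phi^*N\cong\psi_1^*T\CP^2$. If $\psi_1$ is not constant, this bundle is ample, and $L$ vanishes along the curve. So $\psi_1$ is constant, which means that the curve is tangent to $E_1$.
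\end{pf}

\section{ODE without symmetries}\label{sec0}

\begin{prop}\label{d0}
The algebra $\g$ is not zero.
\end{prop}

\begin{pf}
Suppose $\g=0$. By (D), $M$ is a Moishezon manifold, so there is a modification $\pi:\hat M\to M$ with $\hat M$ smooth and projective.

Demailly \cite{De} proved that, on a compact K\"ahler manifold, a holomorphic $1$-form with values in the dual of a pseudoeffective line bundle has integrable kernel. The form $\pi^*\theta$ is generically contact. Hence $\pi^*Q^{-1}$ is not pseudoeffective, and neither is its square $\pi^*K_M$. It follows that $K_{\hat M}$ is not pseudoeffective. Indeed, a singular metric with semipositive curvature on $K_{\hat M}$ would give one on $K_M$ outside a set of codimension two, and this would extend to $M$ and pull back to $\pi^*K_M$.

A projective manifold whose canonical bundle is not pseudoeffective is uniruled \cite{BDPP}. So $\hat M$ is covered by a compact irreducible family of $1$-cycles with rational components, whose general member is irreducible. By Lemma \ref{rat} we are in the cubic case, and the general member maps onto a leaf of $E_1$.

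Let $z\in M$. Choose such leaves through points $z_n\to z$, so that the corresponding cycles converge. The leaves contain discs that converge to a disc in the leaf through $z$. This disc lies in the image of the limit cycle, and hence in a rational curve. That curve is tangent to $E_1$, so it is the whole leaf.

Thus all leaves of $E_1$ are copies of $\CP^1$. By Reeb stability they are the fibres of a holomorphic submersion onto a compact complex surface. By (B) this surface carries a non-flat normal holomorphic projective connection. But every such connection on a compact surface is flat \cite{Dsurf}.
\end{pf}

\section{ODE with one symmetry}\label{sec1}

A symmetry $X$ lifts to a vector field $\hat X$ on the Cartan bundle. The matrix function $\omega(\hat X)$ changes by conjugation along the fibres. Therefore
$$f_k=\tr\,\omega(\hat X)^k,\qquad k=2,3,$$
are holomorphic functions on the domain of $X$. The following lemma is local.

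\begin{lem}\label{trace}
In the cubic case, $f_2$ and $f_3$ are not both constant if $X\neq0$.
\end{lem}

\begin{pf}
Near a generic point we may assume that $X=\partial_y$ and
$$y''=a_0+3a_1y'+3a_2(y')^2+a_3(y')^3,\qquad a_j=a_j(x).$$
The trace-free Christoffel symbols are $\Gamma^y_{xx}=-a_0$, $\Gamma^x_{xx}=-\Gamma^y_{xy}=a_1$, $\Gamma^x_{xy}=-\Gamma^y_{yy}=a_2$ and $\Gamma^x_{yy}=a_3$. In the gauge given by the coordinates, the normal projective connection is $U(x)\,dx+V(x)\,dy$, and its curvature is $R\,dx\wedge dy$, where
$$V=\begin{pmatrix}0&*&*\\0&a_2&a_3\\1&-a_1&-a_2\end{pmatrix},\qquad
R=V'+[U,V]=\begin{pmatrix}0&L_1&L_2\\0&0&0\\0&0&0\end{pmatrix}.$$
The gauge is invariant under $\partial_y$, so $f_k=\tr V^k$ and $f_k'=k\tr(V^{k-1}R)$. Explicitly,
$$f_2'=2L_2,\qquad f_3'=3(a_3L_1-a_2L_2).$$

Suppose that $f_2$ and $f_3$ are constant. Then $L_2\equiv0$, and since $L\not\equiv0$ we get $a_3\equiv0$. Now $a_2$ is an eigenvalue of $V$. As $\tr V=0$, all eigenvalues of $V$ are constant, and so is $a_2$. If $a_2=0$ the ODE is linear. Otherwise it becomes linear in the unknown $e^{-3a_2y}$. In both cases it is flat, a contradiction.
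\end{pf}

\begin{prop}\label{d1}
The dimension of $\g$ is not $1$.
\end{prop}

\begin{pf}
Suppose $\g=\C X$, with monodromy character $\chi$. In the general case put $f=\theta(X)^4I_1I_2$ and $k=4$. In the cubic case let $f=f_k$ be non-constant. In both cases $f\not\equiv0$ is holomorphic on $\tilde M$, it satisfies $Xf=0$, and deck transformations multiply it by $\chi^k$.

It is enough to prove that $|\chi|=1$. Then $f$ is constant by the maximum principle. In the cubic case this is absurd, and in the general case it contradicts (\ref{nozero}).

By (D) there are independent meromorphic first integrals $F_1,F_2$ of $X$ on $M$. Call $z\in M^\circ$ {\em good} if $F=(F_1,F_2)$ is holomorphic of rank $2$ at $z$, and neither $f$ nor $\theta(X)$ vanishes there. The good points form the complement of a proper analytic subset.

The level curve of $F$ through a good point $z$ is contained in a compact irreducible curve $C$ tangent to $X$. Let $\hat C$ be its normalization. Along $C$ every branch of $f$ is a non-zero constant, so $\chi^k=1$ on $\pi_1(\hat C)$. Hence $X^{\otimes k}$ induces a non-zero holomorphic section of $(T\hat C)^k$, and the genus is at most $1$. The curve is transversal to $D$ at $z$, so it is not rational by Lemma \ref{rat}. Thus $\hat C$ is elliptic and $X$ is a constant field on it. It follows that $C$ is a compact orbit $\C/\Lambda$ of $X$, and that $X$ is single-valued near $C$. The period lattice $\Lambda$ depends on the branch of $X$, that is, on a point $\tilde z\in\tilde M$ over $z$.

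We claim that $\Lambda$ is locally constant. For $\tau\in\Lambda$ the map $\varphi=\exp(\tau X)$ is defined near $C$. It fixes $z$, and it preserves $F$ and the $1$-form $\theta_X=\theta/\theta(X)$. Choose coordinates $F_1,F_2,t$ near $z$ with $X=\partial_t$. Then
$$\theta_X=dt+b_1(F)\,dF_1+b_2(F)\,dF_2,\qquad \varphi(F,t)=(F,t+u)$$
for a function $u$ with $u(z)=0$. From $\varphi^*\theta_X=\theta_X+du$ we get $u=0$. So $\varphi$ is the identity, and $\C/\Lambda$ acts on a connected neighbourhood of $C$. By the same argument, a period of the orbit through any other good point of this neighbourhood acts trivially near that point. It then acts trivially on the whole neighbourhood and belongs to $\Lambda$. This proves the claim.

The preimage of the good points in $\tilde M$ is connected, so $\Lambda$ is constant. Therefore all values of $\chi$ map $\Lambda$ onto itself, and $|\chi|=1$.
\end{pf}

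\section{ODE with two symmetries}\label{sec2}

We begin with a construction that will be used again in Section \ref{sec3}. Consider the cubic case, and let $X\neq0$ and $H$ be elements of $\g$ with $[H,X]=X$. By Lemma \ref{lie} they span $N$ at a generic point. Suppose that $m=L(X;X,H)\not\equiv0$, and put
\begin{equation}\label{lambda}
\lambda=m^{-1/2}\,L(\,\cdot\,;X,H).
\end{equation}
This is a two-valued $1$-form on $\tilde M$ with meromorphic square, and locally it is pulled back from the $x,y$-plane. The square $\lambda^2$ does not change under the substitutions
\begin{equation}\label{subst}
X\mapsto aX,\qquad H\mapsto H+bX.
\end{equation}
In particular $\lambda$ is invariant under the flows of $X$ and $H$. Hence
$$d\lambda(X,H)=-\lambda([H,X])=-m^{1/2}.$$
Comparing this with (\ref{lambda}), we find
\begin{equation}\label{factor}
L=-\lambda\otimes d\lambda.
\end{equation}

\begin{lem}\label{surf}
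If $\lambda^2$ descends to $M$, then every irreducible compact analytic surface $\Sigma\subset M$ is tangent to $E_1$.
\end{lem}

\begin{pf}
Suppose that $\Sigma$ is generically transversal to $E_1$. The zeros of $L$ and the zeros and poles of $\lambda^2$ form a proper analytic set which is a union of leaves of $E_1$. So this set does not contain $\Sigma$. Choose a generically finite map of a smooth compact surface $W$ onto $\Sigma$ such that $\lambda$ becomes a single-valued meromorphic form on $W$.

By (\ref{factor}) the tensor $\lambda\otimes d\lambda$ is holomorphic and non-zero on $W$. If $d\lambda$ had a pole along a curve, then so would $\lambda$, and so would their tensor product. Hence $d\lambda$ is a non-zero holomorphic $2$-form. It is exact outside the poles of $\lambda$, which contradicts Lemma \ref{exact}.
\end{pf}

\begin{prop}\label{d2}
The dimension of $\g$ is not $2$.
\end{prop}

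\begin{pf}
Suppose $\g=\langle X,H\rangle$. By Lemma \ref{lie} the generic orbits are surfaces. By (D) there is a non-constant meromorphic function $F$ on $M$ with $XF=HF=0$.

\smallskip
{\em Assume first that $\g$ is abelian.} By Lemma \ref{lie} we are in the general case, and the maps
$$w_i:E_i\to\Lambda^3T\tilde M=Q^2,\qquad v\mapsto X\wedge H\wedge v,$$
do not vanish identically. Their product is a section of $Q^3$. Therefore
$$f=(w_1w_2)^4(I_1I_2)^3$$
is a holomorphic function on $\tilde M$, and $f\not\equiv0$. It is annihilated by $\g$, and deck transformations multiply it by constants. So $df/f=\varphi\,dF$, where $\varphi$ is meromorphic on $M$ and $d\varphi\wedge dF=0$.

Resolve the indeterminacy of $F$ and take the Stein factorization. This gives a modification $\hat M$ and a holomorphic map $\pi$ of $\hat M$ onto a compact Riemann surface, with connected fibres. Since $\varphi$ is constant on the general fibres, $df/f=\pi^*\eta$ for a meromorphic $1$-form $\eta$.

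Through a point $z\in\hat M$ draw a small disc that lies neither in a fibre nor in $\{f=0\}$. The order of $f$ at $z$ on this disc is a positive integer multiple of the residue of $\eta$ at $\pi(z)$. So all residues are non-negative, and by the residue theorem they vanish. Thus $f$ has no zeros, and neither has $I_1I_2$. This contradicts (\ref{nozero}).

\smallskip
{\em Assume now that $[H,X]=X$.} All automorphisms of $\g$ have the form (\ref{subst}). Hence
$$Y=H-uX,\qquad u=\theta(H)/\theta(X),$$
is a well defined meromorphic vector field on $M$. We have
$$Xu=\theta([X,H])/\theta(X)=-1.$$
Let $\Omega$ be a $\g$-invariant holomorphic form of top degree, on an open subset either of $M$ or of a two-dimensional orbit. Then
\begin{equation}\label{prim}
d(\iota_Y\Omega)=\mathcal L_Y\Omega=-(Xu)\,\Omega=\Omega.
\end{equation}

In the general case take $\Omega=\sqrt{I_1I_2}$. This is a non-zero holomorphic $3$-form on a desingularized branched covering of $M$, and (\ref{prim}) contradicts Lemma \ref{exact}.

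In the cubic case let $\Sigma$ be the irreducible component through a generic point of the level set of $F$. It is a compact surface tangent to $X$ and $H$. By Lemma \ref{lie} it is not tangent to $E_1$. If $m\not\equiv0$, then $\lambda^2$ descends to $M$, and this contradicts Lemma \ref{surf}. If $m\equiv0$, then $L(X;\cdot,\cdot)\equiv0$. So $\Omega=L(H;\cdot,\cdot)$ is not changed by (\ref{subst}), and it is a $\g$-invariant holomorphic $2$-form on $M$. Its pull-back to a desingularization of $\Sigma$ is non-zero. Again (\ref{prim}) contradicts Lemma \ref{exact}.
\end{pf}

\section{ODE with three symmetries}\label{sec3}

An ODE with three symmetries need not be locally homogeneous everywhere. For instance, the quartic degenerates along $y=xp$, and $y''=(y')^4$ degenerates along $p=0$. We show that this cannot happen on a compact manifold.

\begin{prop}\label{d3}
If $\dim\g=3$, then $M$ is everywhere locally equivalent to a model.
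\end{prop}

\begin{pf}
{\em The general case.} A non-zero symmetry commutes with the frames (\ref{frame}), so it has no zeros over $M^\circ$. Thus $\g$ is locally simply transitive there, and each frame spans a Lie algebra isomorphic to $\g$.

We first show that $\g$ is unimodular. By (\ref{frame}) we have $Z_1^8=I_2/I_1^3$ and $Z_2=1/(I_1Z_1^3)$. So the frame is single-valued and meromorphic on a desingularized branched covering $W$ of $M$. The $3$-form $\Omega$ dual to $Z_1\wedge Z_2\wedge[Z_1,Z_2]$ satisfies $\Omega^2=I_1I_2$, hence it is holomorphic on $W$. For a constant linear combination $Y$ of the frame fields,
$$d(\iota_Y\Omega)=-\tr(\ad Y)\,\Omega.$$
Lemma \ref{exact} now gives $\tr(\ad Y)=0$.

Let $X_1,X_2,X_3$ be a basis of $\g$. By unimodularity the holomorphic function $I_1I_2\cdot(X_1\wedge X_2\wedge X_3)^2$ on $\tilde M$ is annihilated by $\g$. Over $M^\circ$ it is therefore locally constant and non-zero. So it is a non-zero constant, and (\ref{nozero}) applies.

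\smallskip
{\em The cubic case.} By Lemma \ref{lie}, $\g$ has no two-dimensional abelian subalgebra. Hence $\g=\mathfrak{sl}(2,\C)$. By the same lemma, $\g$ is transitive near a generic point of the $x,y$-plane. The isotropy algebra at such a point is one-dimensional and preserves $L\neq0$. A semisimple generator would act on the tangent plane with non-zero eigenvalues $\pm a$, and so it would fix no non-zero element of $N^*\otimes\Lambda^2N^*$. Thus the generator is nilpotent, and the action is locally the linear action on $\C^2\setminus\{0\}$.

The invariant equations for this action are $y''=c\,(y-xy')^3$. So $M$ is equivalent to model (II) near a generic point. The invariant tensor $L$ equals $-\lambda_0\otimes d\lambda_0$, where $\lambda_0$ is a constant multiple of $y\,dx-x\,dy$. For every pair $X\neq0$, $H$ in $\g$ with $[H,X]=X$, we get $m=\lambda_0(X)^2\not\equiv0$, and (\ref{lambda}) gives $\lambda=\pm\lambda_0$. Hence $\lambda^2$ does not depend on the pair, and it descends to $M$.

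The equation $X_1\wedge X_2\wedge X_3=0$ defines a $\g$-invariant divisor $\Delta$ on $M$. If $\Delta$ is empty, then $\g$ is transitive everywhere and we are done. Otherwise $\Delta$ is tangent to $E_1$ by Lemma \ref{surf}. Near a smooth point it is then the preimage of a smooth $\g$-invariant curve $C$ in the $x,y$-plane. It remains to exclude such a curve.

The kernel of $L_1dx+L_2dy$ extends to a $\g$-invariant foliation of the plane with isolated singularities. Choose a regular point $q\in C$ of this foliation. The algebra $\g$ acts on the local leaf space, which is a disc. The action is not trivial, because $\g$ has open orbits in the plane. It has no fixed point, because a perfect algebra of vector fields in one variable that vanish at a point must vanish there to infinite order. Consequently $C$ is transversal to the foliation at $q$, and $\g$ is transitive on $C$.

The isotropy algebra at $q$ is thus a Borel subalgebra $\langle X,H\rangle$. Complete it to a basis with
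$$[H,X]=X,\qquad [H,X^-]=-X^-,\qquad [X^-,X]=2H,$$
and put $v_0=X^-(q)\neq0$. The linear parts of $X$ and $H$ at $q$ preserve two transversal lines, so they commute. Hence the linear part of $X=[H,X]$ is zero. Since $X$ is a projective vector field, its quadratic part is $v\mapsto\Upsilon(v)v$ for a linear form $\Upsilon$. By the third relation, the linear part of $H$ is
$$v\mapsto\tfrac12\bigl(\Upsilon(v_0)v+\Upsilon(v)v_0\bigr).$$
By the second relation this map fixes $v_0$. So $\Upsilon(v_0)=1$, and the eigenvalues are $1$ and $\frac12$.

The lowest order term of the Taylor expansion of $L$ at $q$ is annihilated by the linear part of $H$. But that linear part has only positive eigenvalues on covariant tensors of rank three with polynomial coefficients. Hence $L\equiv0$, a contradiction.
\end{pf}

\section{Compact elliptic CR-manifolds and their automorphisms}\label{secmain}

We can now state the classification.

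\begin{theo}\label{main}
Let $M$ be a compact connected complex threefold with a holomorphic second order ODE. Then exactly one of the following holds.
\begin{enumerate}
\item The ODE is flat.
\item $M$, or an unramified double covering of $M$, is the quotient $\Gamma\backslash G$ of one of the models {\rm (I), (II), (III)} by a cocompact lattice.
\end{enumerate}
Every model occurs, and $M$ determines it up to the sign of $\kappa$.

Accordingly, a compact connected torsion-free elliptic CR-manifold either is locally equivalent to the quadric or has a covering of degree at most $4$ of the form $\Gamma\backslash G$.
\end{theo}

\begin{pf}
Let the ODE be non-flat. By (A) and Propositions \ref{d0}, \ref{d1} and \ref{d2} we have $\dim\g=3$. By Proposition \ref{par} the list of models is closed under duality. Hence Proposition \ref{d3} shows that $M$ is everywhere locally equivalent to a model. By Proposition \ref{sign} this model is unique, and its pair $(Z_1,Z_2)$ is defined on $M$ up to a common sign. So $E_1$ and $E_2$ are trivial on $M$ or on a double covering, and Proposition \ref{par} gives (2). Every model occurs because both groups have cocompact lattices. The last statement follows from the correspondence recalled in Section \ref{secpre}.
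\end{pf}

\begin{theo}\label{auto}
Every compact connected torsion-free elliptic CR-manifold $M$ is locally homogeneous. A finite covering of $M$ can be deformed, through torsion-free structures, to one that is locally equivalent to the quadric. If $M$ itself is not locally equivalent to the quadric, then
\begin{enumerate}
\item at every point the isotropy group of the germ of $M$ has at most four elements, and in particular it is linearizable;
\item the group of CR-automorphisms of $M$ is finite.
\end{enumerate}
\end{theo}

\begin{pf}
Local homogeneity follows from Theorem \ref{main}. For the deformation, keep $Z_1$ and replace $Z_2$ on $\Gamma\backslash G$ by
$$\mathsf e-\mathsf f+s\kappa\mathsf h,\qquad \mathsf e+s\mathsf f,\qquad s\mathsf t+\mathsf x_++\mathsf x_-,$$
respectively. For $s=1$ this is the given ODE. For $s=0$ it is flat, by the proof of Proposition \ref{par}.

A germ of an automorphism that fixes a point and preserves a frame is the identity. By Proposition \ref{sign} the isotropy group of the ODE therefore has at most two elements. It has index at most two in the isotropy group of the CR-manifold. This proves (1).

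For (2) it is enough to consider the automorphisms of the ODE. They preserve the Hermitian metric for which $Z_1,Z_2,[Z_1,Z_2]$ is orthonormal, so they form a compact Lie group. An element of its Lie algebra gives a holomorphic vector field on $\Gamma\backslash G$ that commutes with the frame. The coefficients of this field in the frame are constant. So it lies in the centre of the Lie algebra of $G$, which is trivial.
\end{pf}

\begin{rem}
The shear invariant ODE of \cite{ES1,ES2} are cubic in $y'$, and the only cubic model is {\rm (II)}. So the only non-flat germs of these equations that occur on compact threefolds are those equivalent to the quartic at a point with $y\neq xp$.
\end{rem}

\begin{rem}
The vanishing of the torsion cannot be dropped. Let $T$ be an elliptic curve and $b$ a real analytic function on $T$. The fields $\partial_{\bar p}$ and $Z=\partial_x+p\,\partial_y+b(x,\bar x)\,\partial_p$ define an elliptic CR-structure on $T\times T\times\CP^1$ that is invariant under all translations in $y$. The bracket $[Z,\bar Z]$ lies in the span of $Z$ and $\bar Z$ exactly where $b_{\bar x}=0$. If $b$ is real and non-constant, this is a non-empty proper subset, so the structure is not locally homogeneous.
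\end{rem}

\begin{rem}
Local homogeneity also fails for systems of ODE. The system $y''=z^2$, $z''=0$ is the geodesic equation of a holomorphic connection on the Hopf threefold
$$(\C^3\setminus\{0\})\,/\,(x,y,z)\sim(2x,16y,2z).$$
It therefore lives on the compact projectivized tangent bundle. Its projective curvature vanishes exactly for $z=0$.
\end{rem}

\end{document}
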